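\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Menshov Spectra via Rudin--Shapiro Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{{}}

Which functions on the circle $\TT$ are sums of trigonometric series? If the coefficients are free, and convergence is required only almost everywhere (a.e.), then there is no restriction beyond measurability. This was found by Menshov \cite{Me}: for each measurable, a.e.\ finite, complex function $f$ there are numbers $c_k$ with
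\begin{equation}\label{rep}
f(t)=\lim_{N\to\infty}\sum_{|k|\le N}c_ke^{ikt}\quad\text{a.e.}
\end{equation}
Accounts of this theorem and its relatives are given by Bary \cite{Ba} (chap.~XV) and K\"orner \cite{Ko}.

\subsection{{}}

Most of the frequencies in (\ref{rep}) can be spared. The following term is due to Kozma and Olevski\u{\i} \cite{KO}.

\begin{defn}
We call $\Lambda\subset\ZZ$ a \emph{Menshov spectrum} when, for each $f$ as above, (\ref{rep}) can be achieved with $c_k=0$ for all $k\notin\Lambda$.
\end{defn}

Arutyunyan \cite{Ar} showed that this holds for a symmetric set as soon as it has runs of consecutive integers of every length. The main theorem of \cite{KO} says that the growth of a Menshov spectrum can be as close to exponential as one likes. The purpose of this note is to give a short proof of it. We list a symmetric set as $\Lambda=\{\pm\lambda(n)\}$, with integers $0=\lambda(0)<\lambda(1)<\cdots$.

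\begin{thm}[Kozma--Olevski\u{\i}]\label{thm_gaps}
Let $\epsilon(n)>0$ tend to zero. Then some symmetric Menshov spectrum satisfies
\begin{equation}\label{gaps}
\frac{\lambda(n+1)}{\lambda(n)}>1+\epsilon(n)\quad\text{for all }n\ge1.
\end{equation}
\end{thm}

A constant $\epsilon$ is out of reach, because a Hadamard lacunary series that converges a.e.\ has its sum in $L^2$; see \cite{Zy} (chap.~V).

The same argument gives the second theorem of \cite{KO}, whose original proof needs a further construction.

\begin{thm}[Kozma--Olevski\u{\i}]\label{thm_squares}
Let $w(n)\to\infty$. Then some symmetric Menshov spectrum satisfies $\lambda(n)=n^2+o(w(n))$.
\end{thm}

\subsection{{}}

The only earlier proof of theorem \ref{thm_gaps} known to us is that of \cite{KO}. It rests on a lemma of Menshov type (lemma 2.1 there, following \cite{Ol,Ko}), which builds a polynomial with mean zero, small coefficients and controlled partial sums that is \emph{close to $1$} outside a small set. Multiplying by such a polynomial moves almost all of a function to high frequencies in one step.

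Our observation is that closeness to $1$ is unnecessary. Let $W$ be real and rapidly oscillating, with $|W|\le1$ and with mean square bounded below. By concavity of the square root, passing from $F$ to $F-FW$ reduces $\int|F|^{1/2}$ by a fixed proportion, and this can be iterated. A $W$ with small coefficients and bounded partial sums is ready at hand: the real part of a normalized Rudin--Shapiro polynomial.

So the Menshov type lemma disappears, and with it the localization on short arcs and all exceptional sets. We also do without the approximation by analytic polynomials and the explicit blocks $B(s,a)$ of \cite{KO} and, for theorem \ref{thm_squares}, without the law of large numbers for Riesz products. Menshov's theorem is not used; it is a special case of proposition \ref{prop_rich}.

Several things are retained from \cite{KO}: the device of attaching a different dilation to each harmonic (step 1 of lemma \ref{lem_main}), the estimate for partial sums of a product (step 2), and the way finite blocks are placed inside $\Lambda$. Multiplication of the remainder by $1-\cos\nu t$ occurs in their treatment of the squares. Iterating a fixed gain in $L^{1/2}$ is an idea from Aleksandrov's construction of inner functions in the ball \cite{Al} (see also \cite{Ru2}). A similar iteration was applied to representation problems by Filippov and Oswald \cite{FO}.

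\subsection{{}}

With positive frequencies alone (\ref{rep}) may fail, but a weaker form of it survives \cite{KO}.

\begin{thm}[Kozma--Olevski\u{\i}]\label{thm_measure}
For each measurable, a.e.\ finite $f$, some series $\sum_{k>0}c_ke^{ikt}$ converges to $f$ in measure.
\end{thm}

Theorems \ref{thm_gaps} and \ref{thm_squares} are proved together in section \ref{sec_sparse}. Section \ref{sec_positive}, which is independent of it, shortens the original argument for theorem \ref{thm_measure}. The refinements of theorem \ref{thm_measure} obtained in \cite{KO} are not treated here.

\section{Preliminaries}

\subsection{Notations}

Integrals are taken over $\TT=\RR/2\pi\ZZ$ against the Haar probability measure $\mm$. ``Polynomial'' means trigonometric polynomial. For a polynomial $P$ we write $\spec P$ for its set of frequencies, and
\[
S_N(P):=\sum_{|k|\le N}\widehat P(k)e^{ikt},\qquad S^*(P):=\max_{N\ge0}|S_N(P)|.
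\]

Given a measurable weight $0<\omega\le1$, put
\[
\|F\|:=\int|F|^{1/2}\,\omega\,d\mm .
\]
This quantity is subadditive and monotone in $|F|$. If $\|F\|<\infty$, then $F$ can be approximated in $\|\cdot\|$ by polynomials: truncate $F$, and then use $\|\cdot\|\le\|\cdot\|_{L^2}^{1/2}$.

\subsection{Two inequalities}

The Fej\'er kernel
\[
K_M(t)=\sum_{|j|<M}\Bigl(1-\frac{|j|}{M}\Bigr)e^{ijt}=\frac{\sin^2(Mt/2)}{M\sin^2(t/2)}
\]
satisfies $K_M(t)^{1/2}\le M^{-1/2}\min(M,\pi/|t|)$ on $[-\pi,\pi]$. Hence
\begin{equation}\label{fejer}
\int K_M^{1/2}\,d\mm=O(M^{-1/2}\log M)\to0\qquad(M\to\infty).
\end{equation}
We shall also need
\begin{equation}\label{concave}
\sqrt{1-x}\le1-\frac x2-\frac{x^2}{12}\qquad(-1\le x\le1).
\end{equation}
Indeed, with $y=\sqrt{1-x}$ we have $1-\frac x2-y=\frac{x^2}{2(1+y)^2}$ and $(1+y)^2<6$.

\subsection{Rudin--Shapiro polynomials}

The next lemma is classical \cite{Sh,Ru1}. We recall its proof.

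\begin{lem}\label{lem_RS}
For each $n=2^m$ there are signs $\sigma_1,\dots,\sigma_n\in\{\pm1\}$ such that
\[
\Bigl|\sum_{j=1}^J\sigma_jz^j\Bigr|\le4\sqrt n\qquad(J\le n,\ |z|=1).
\]
\end{lem}

\begin{proof}
Let $A_0=B_0=z$, $A_{m+1}=A_m+z^{2^m}B_m$ and $B_{m+1}=A_m-z^{2^m}B_m$. Both $A_m$ and $B_m$ have the form $\sum_{j=1}^{2^m}\pm z^j$, and the parallelogram law gives $|A_m|^2+|B_m|^2=2^{m+1}$ for $|z|=1$. A partial sum of $A_{m+1}$ or $B_{m+1}$ is either a partial sum of $A_m$, or is $A_m$ plus $\pm z^{2^m}$ times a partial sum of $B_m$. As $\sqrt2+4<4\sqrt2$, induction bounds all partial sums of $A_m$ and $B_m$ by $4\cdot2^{m/2}$.
\end{proof}

\section{Sparse Spectra}\label{sec_sparse}

\subsection{Rich sets}

Both spectra will be unions of perturbed arithmetic progressions and some extra points. By a \emph{pattern} we mean a finite sequence of integers $r_1,\dots,r_L$.

\begin{defn}
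A symmetric set $\Lambda\subset\ZZ$ is \emph{rich} if for every pattern there are pairs of integers $a\ge1$, $\nu\ge0$, with $a$ arbitrarily large, such that
\begin{equation}\label{rich}
\nu+sa+r_s\in\Lambda\qquad(s=1,\dots,L).
\end{equation}
\end{defn}

For theorem \ref{thm_gaps} the reader may take $\nu=0$ throughout.

\subsection{Approximation with spectrum in a rich set}

Put $\theta:=1-\frac1{384}$.

\begin{lem}\label{lem_main}
Let $\Lambda$ be rich, let $N\ge0$, and let $F$ be a real function with $\|F\|<\eta$. Then there is a real polynomial $P$ such that
\begin{enumerate}
\item\label{p_spec} $\spec P\subset\Lambda\setminus[-N,N]$;
\item\label{p_max} $\|S^*(P)\|<\eta$;
\item\label{p_gain} $\|F-P\|<\theta\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\delta>0$ with $2\delta<\theta(\eta-\|F\|)$. The integers $a$ and $\nu$ will be chosen last.

\emph{Step 1: the pattern.} Take $g=\sum_{|k|\le d}\gamma_ke^{ikt}$ with $\|F-g\|<\delta/2$, and set
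\[
G(t):=\sum_{|k|\le d}\gamma_ke^{ikt}\bigl(1-K_M(M^{k+d}at)\bigr).
\]
Integer dilations preserve $\mm$, so $\|g-G\|\le\sum_k|\gamma_k|^{1/2}\int K_M^{1/2}\,d\mm$. By (\ref{fejer}) we can fix $M\ge2$ so that
\begin{equation}\label{FG}
\|F-G\|<\delta\quad\text{for every }a\ge1.
\end{equation}
The frequencies of $G$ have the form $jM^{k+d}a+k$ with $0<|j|<M$, $|k|\le d$. The integers $l=jM^{k+d}$ are all distinct, and smaller than $D:=M^{2d+1}$ in modulus. Therefore
\[
G(t)=\sum_{-D<l\le D}b_l\,e^{i(la+r_l)t},\qquad |r_l|\le d,
\]
where $b_l$ and $r_l$ \emph{do not depend on $a$} (for an unused $l$, put $b_l=r_l=0$). Extend $r_l$ to all $l\in\ZZ$ with period $2D$.

\emph{Step 2: the partial sums.} Fix $n=2^m$ so large that $\sum_l|b_l|\le4\sqrt n\,\delta^2$. With the signs of lemma \ref{lem_RS}, define
\[
R(t):=\frac1{4\sqrt n}\sum_{j=1}^n\sigma_j\,e^{i(\nu+2Dja)t},\qquad P:=\re(GR).
\]
All partial sums of $R$, including $R$ itself, are at most $1$ in modulus. The term of $GR$ with indices $j,l$ has frequency
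\[
\nu+sa+r_s,\qquad s=2Dj+l,
\]
and $1\le s\le L:=(2n+1)D$. If $a>N+2d$, these frequencies exceed $N$ and increase with $s$, that is, in the lexicographic order of $(j,l)$. So a partial sum of $GR$ equals $G$ times a partial sum of $R$, plus some terms that share a single value of $j$. Those terms contribute at most $\sum_l|b_l|/(4\sqrt n)\le\delta^2$. Taking real parts gives $S^*(P)\le|G|+\delta^2$, and by (\ref{FG})
\[
\|S^*(P)\|\le\|F\|+2\delta<\eta .
\]

\emph{Step 3: the gain.} Let $W:=\re R$ and $\varphi:=|F|^{1/2}\omega\in L^1$. Since $F$ is real,
\[
F-P=F(1-W)+\re\bigl((F-G)R\bigr).
\]
From $|R|\le1$, (\ref{concave}) and (\ref{FG}) we get
\[
\|F-P\|\le\delta+\int\varphi V\,d\mm,\qquad V:=1-\frac W2-\frac{W^2}{12}.
\]
Now $W$ has mean $0$ and $W^2$ has mean $\frac1{32}$, so the constant term of $V$ is $\theta$. The other frequencies of $V$ are at least $a$ in modulus, and the moduli of their coefficients sum to at most $\frac{\sqrt n}8+\frac n{192}\le n$. Thus
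\[
\|F-P\|\le\delta+\theta\|F\|+n\max_{|k|\ge a}|\widehat\varphi(k)|.
\]
By the Riemann--Lebesgue lemma the last term is below $\delta$ for large $a$, and then $\|F-P\|<\theta\eta$.

We have shown that (\ref{p_max}) and (\ref{p_gain}) hold for all large $a$, uniformly in $\nu\ge0$. The pattern $r_1,\dots,r_L$ depends on neither $a$ nor $\nu$. Since $\Lambda$ is rich, we can choose such a pair so that (\ref{rich}) holds. As $\Lambda$ is symmetric, this gives (\ref{p_spec}).
\end{proof}

\subsection{Iteration}

\begin{prop}\label{prop_rich}
Every rich set is a Menshov spectrum.
\end{prop}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $f$ is real and finite. Use the weight $\omega:=1/(1+|f|)$, for which $\|f\|<1$. Start with $F_0=f$ and $N_0=0$. Given $F_j$ with $\|F_j\|<\theta^j$, let $P_j$ be the polynomial of lemma \ref{lem_main} for $F=F_j$, $\eta=\theta^j$, $N=N_j$. Put $F_{j+1}:=F_j-P_j$ and take $N_{j+1}>\max(N_j,\deg P_j)$. Then
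\[
\sum_j\bigl(\|F_j\|+\|S^*(P_j)\|\bigr)\le2\sum_j\theta^j<\infty,
\]
so $|F_j|+S^*(P_j)\to0$ a.e. Written out term by term, $\sum P_j$ is a trigonometric series with frequencies in $\Lambda$. For $N_j\le N<N_{j+1}$ its $N$-th partial sum is $f-F_j+S_N(P_j)$, and (\ref{rep}) follows.
\end{proof}

\subsection{Proof of theorem \ref{thm_gaps}}

There are countably many patterns. List them so that each occurs infinitely often. Beginning with $\lambda(1)=1$, we extend the sequence $\lambda$ in stages.

Let $r_1,\dots,r_L$ be the $j$-th pattern of the list. At stage $j$, first append arbitrary terms obeying (\ref{gaps}), until the last index $m$ is so large that $\epsilon(n)<1/L$ for all $n\ge m$. Then set
\[
\lambda(m+s):=sa+r_s\qquad(s=1,\dots,L).
\]
As $a\to\infty$,
\[
\frac{\lambda(m+1)}{\lambda(m)}\to\infty,\qquad
\frac{\lambda(m+s+1)}{\lambda(m+s)}\to1+\frac1s>1+\epsilon(m+s)\quad(1\le s<L).
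\]
So we may fix $a\ge j$ for which (\ref{gaps}) is preserved. The resulting set $\{\pm\lambda(n)\}$ is rich, with $\nu=0$, and proposition \ref{prop_rich} applies.\qed

\subsection{Proof of theorem \ref{thm_squares}}

Use the same list. At stage $j$ choose an integer $b\ge j$, beyond all indices used so far, such that $|r_s-s^2|<\min\{b,\,w(b+s)/j\}$ for $1\le s\le L$. Set
\[
\lambda(b+s):=b^2+2bs+r_s=(b+s)^2+(r_s-s^2)\qquad(s=1,\dots,L).
\]
For indices not used at any stage, set $\lambda(n):=n^2$. Then $\lambda(n)=n^2+o(w(n))$, and $\lambda$ is increasing because $|\lambda(n)-n^2|<n$ for $n\ge1$. The set $\{\pm\lambda(n)\}$ is rich, with $\nu=b^2$ and $a=2b$.\qed

\begin{rem*}
A symmetric set with runs of consecutive integers of every length is rich: given a pattern and a large $a$, let $\nu$ be the start of a long enough positive run. So proposition \ref{prop_rich} contains the theorems of Arutyunyan and Menshov as well.
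\end{rem*}

\section{Positive Spectra}\label{sec_positive}

\subsection{{}}

Put $\|F\|_0:=\int\min(1,|F|)\,d\mm$. This is subadditive, is at most $\|F\|_{L^2}$, and metrizes convergence in measure. The construction below is that of lemma 4.1 in \cite{KO}. We apply it to $F$ itself instead of the constant $1$, which makes a second multiplication unnecessary.

\begin{lem}\label{lem_pos}
For a measurable, a.e.\ finite $F$ and any $\delta,N>0$ there is a polynomial $P$ with $\spec P\subset(N,\infty)$ such that
\[
\|F-P\|_0<3\delta,\qquad \|S_u(P)\|_0<\|F\|_0+4\delta\quad\text{for all }u.
\]
\end{lem}

\begin{proof}
By truncation, it suffices to treat the case $|F|\le A$ and to get $2\delta$ in place of $3\delta$. By Runge's theorem, $1/z$ is a uniform limit of algebraic polynomials on any closed proper arc of the unit circle. Multiplying by $z$, we find a polynomial $h$ with positive spectrum and $\|A(1-h)\|_0<\delta$.

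Cut $\TT$ into equal arcs $I_1,\dots,I_q$, where $Aq^{-1/2}\|h\|_\infty<\delta$. Put $f_j:=F\one_{I_j}$, and take polynomials $g_j$ with $\|g_j-f_j\|_{L^2}\|h\|_\infty<\delta/q$. Define
\[
Q_j(t):=g_j(t)h(\nu_jt),\qquad P:=Q_1+\dots+Q_q .
\]
Here the $\nu_j$ are multiples of $q$, growing so fast that each $\spec Q_j$ lies to the right of $N$ and of the preceding spectra. Since $I_j$ consists of whole periods of $h(\nu_jt)$,
\[
\|Q_j-f_j\|_0<\frac\delta q+\frac1q\|A(1-h)\|_0<\frac{2\delta}q,\qquad\text{and also}\quad\|Q_j\|_{L^2}<2\delta .
\]
Summing gives $\|F-P\|_0<2\delta$. Each $S_u(P)$ has the form $\sum_{j<J}Q_j+S_u(Q_J)$. The first part is within $2\delta$ of $\sum_{j<J}f_j$ in $\|\cdot\|_0$, and $|\sum_{j<J}f_j|\le|F|$. The second has $L^2$ norm below $2\delta$, by Bessel's inequality.
\end{proof}

\subsection{Proof of theorem \ref{thm_measure}}

Let $F_0=f$ and $F_{j+1}=F_j-P_j$, where $P_j$ comes from lemma \ref{lem_pos} applied to $F_j$, with $\delta=2^{-j}$ and with $N$ beyond all frequencies used before. Then $\|F_j\|_0\to0$ and $\max_u\|S_u(P_j)\|_0\to0$. The partial sums of the series $\sum P_j$ have the form $f-F_j+S_u(P_j)$ with $j\to\infty$, so they tend to $f$ in measure.\qed

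\end{document}
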